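\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{\Alph{proposition}}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bo}{\partial}
\newcommand{\U}{\mathcal U}
\newcommand{\area}{\operatorname{area}}
\newcommand{\para}[2]{\bigskip\noindent #1) {\bf #2}\par\nopagebreak\medskip\noindent\ignorespaces}
\begin{document}

\title[Totally real tori in pseudoconvex boundaries]{Riemann surfaces and totally real tori\\ in pseudoconvex boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a totally real torus in the boundary of a strictly pseudoconvex domain of $\C^2$ with polynomially convex closure. We show that $T$ is rationally convex unless its rational hull contains a holomorphic annulus or a pair of holomorphic discs attached to $T$. In particular some compact Riemann surface is always attached to $T$. When the boundary is a $3$-sphere, $T$ is rationally convex exactly when it has a filling by holomorphic discs. Duval and Gayet had proved this for unknotted tori in the round sphere.

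\smallskip\noindent MSC 2020: 32E20, 32V40, 32Q65

\noindent Keywords: totally real torus, holomorphic annulus, filling, rational convexity
\end{abstract}
\maketitle

\section{Introduction}

\noindent Our starting point is a question of Duval and Gayet \cite{DG}: can one attach a compact Riemann surface to every totally real torus of $\C^2$?

\medskip

Tori are smooth and embedded, and {\it totally real} means that no tangent plane is a complex line. A curve {\it attached} to a torus $T$ is a nonconstant holomorphic map from a compact connected bordered Riemann surface to $\C^2$, smooth up to the boundary and sending the boundary into $T$. It need not be an embedding. A {\it filling} of $T$ is an embedded solid torus with boundary $T$, foliated by holomorphic discs.

The question comes from the study of hulls. The {\it polynomial hull} $\hat K$ of a compact set $K$ consists of the points $z$ with $|P(z)|\le \max_K|P|$ for all polynomials $P$. The {\it rational hull} consists of the points $z$ such that all algebraic curves through $z$ meet $K$, and $K$ is {\it rationally convex} when it equals its rational hull. The polynomial hull of a torus is always larger than the torus, and attached curves are the natural explanation for this.

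\medskip

Gromov \cite{Gr} attached discs to Lagrangian tori. This takes care of rationally convex totally real tori, which are Lagrangian for some K\"ahler form \cite{DS}. In general his method only gives a disc with one singular boundary point, as shown by Alexander \cite{A96}, who also found tori with no attached disc at all \cite{A99}. The closest result to ours is due to Duval and Gayet \cite{DG} and concerns totally real tori {\it unknotted in the round sphere} $S^3$. Such a torus is fillable and rationally convex, or else its rational hull contains an annulus or a pair of discs. (The first version of \cite{DG} assumed $T$ generic, the published one does not.) Later Zehmisch \cite{Z} showed that, for a torus in a regular level of a strictly plurisubharmonic function, one embedded disc of Maslov index $2$ is enough to produce a filling. For surfaces of higher genus with hyperbolic complex points, Dimitroglou Rizell and Lawrence \cite{DL} gave examples with no attached curve.

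\medskip

We remove both the unknottedness and the sphere. Throughout, $\Omega=\{\rho<0\}$ where $\rho$ is a smooth strictly plurisubharmonic (psh) exhaustion of $\C^2$ having $0$ as a regular value. This covers all smoothly bounded strictly pseudoconvex domains with polynomially convex closure.

\begin{theorem}\label{t1}
Let $T$ be a totally real torus in $\bo\Omega$. Then either $T$ is rationally convex, or its rational hull contains a holomorphic annulus or a pair of holomorphic discs, attached along two disjoint curves which together bound an annulus of $T$. In all cases a disc or an annulus is attached to $T$.
\end{theorem}

In the second case the annulus is embedded, and the discs of a pair are embedded and meet transversally at a single point. No assumption is made on the position of $T$, which may be knotted, incompressible or non separating in $\bo\Omega$.

\begin{theorem}\label{t2}
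Suppose that $\bo\Omega$ is diffeomorphic to $S^3$. Then a totally real torus in $\bo\Omega$ is rationally convex if and only if it has a filling.
\end{theorem}

So the alternative of Duval and Gayet holds for {\it every} totally real torus of $S^3$. We do not settle their question for tori lying in no such $\bo\Omega$.

\medskip\noindent
{\bf Example.} Both cases occur around any knot of $S^3$. Fillable knotted tori are built from thin tubes along transverse curves in \cite{Z}. For the other case we transplant the example of \cite{DG}. Consider the fibration $(z,w)\mapsto(2zw,|z|^2-|w|^2)$ of $S^3$ over $S^2$, whose fibers over the equator are Legendrian. Take the preimage of a small slanted ellipse centered on the equator. The complex tangent lines of $S^3$ cut on this torus a nonsingular foliation, which has two closed leaves with opposite coorientations. By the Legendrian neighborhood theorem \cite{Ge} a torus $T$ with the same foliation, hence totally real, surrounds any Legendrian knot. The boundary of an attached disc can only cross these two parallel leaves positively, so it misses them. Hence $T$ is not rationally convex (Lemma \ref{lag} below), and Theorem \ref{t1} provides an annulus or a pair of discs.

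\medskip

The argument of \cite{DG} unwinds, in a covering, one of the two solid tori bounded by $T$. One cannot choose which, and this is why $T$ has to be unknotted. Our proof of Theorem \ref{t1} ignores the sides of $T$. It runs as follows.

Boundaries of attached curves are tangent to a field of cones on $T$. As in \cite{DG} we cut $T$ into thin annuli, which these boundaries can cross in one direction only, and complementary annuli in which they turn monotonically. If two well chosen perturbations of $T$ bound discs crossing the thin annuli, we build from them a K\"ahler form for which $T$ is Lagrangian.

Otherwise the energy blows up in Gromov's method for a whole family $T_s$ of parallel tori. This gives positive currents whose boundaries are homologically trivial in $T_s$, and their supports are therefore pairwise disjoint. There are uncountably many of them. As in Moore's theorem on triods \cite{M}, most supports then contain no crossing. A disc with finitely many singular points lying in such a support spirals toward closed curves, and these bound the annulus.

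For Theorem \ref{t2} we return to the covering idea of \cite{DG}. Rational convexity now supplies holomorphic discs, and they decide on which side to fill.

\section{Background}

\para{a}{The cone field.}
Put $d^c\phi=-d\phi\circ i$. Choose a smooth compactly supported function $h$ such that $\rho=h=0$ are independent equations of $T$ near $T$. After scaling down $h$, the functions $\rho\pm h$ are strictly psh and have $0$ as a regular value. Since $T$ is totally real, the forms $\alpha_\pm=d^c(\rho\pm h)|_T$ are a coframe. A nonzero tangent vector of $T$ is {\it positive} if $\alpha_+\ge0$ and $\alpha_-\ge 0$ on it. An immersed real curve is positive if its velocity is. A $1$-form is positive if it is $>0$ on positive vectors, that is, if it equals $a_+\alpha_++a_-\alpha_-$ with $a_\pm>0$.

By the maximum principle an attached curve lies in the wedge $W=\{\rho+|h|\le0\}$ and its interior lies in $\Omega$. By the Hopf lemma it is transverse to $\bo\Omega$ and its boundary is positive. The same holds for a bounded disc attached to $T$ outside finitely many boundary points.

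The following decomposition is borrowed from \cite{DG}.

\begin{lemma}\label{cut}
The torus is a cyclic succession of closed annuli $N_1,R_1,N_2,R_2,\dots$, with fibrations $y_j:N_j\to[0,1]$ by circles and $t_j:R_j\to\R/\Z$ by segments, such that the forms $dy_j$ and $dt_j$ are positive.
\end{lemma}

\begin{proof}
By Peixoto's theorem \cite{Pe}, approximate a vector field spanning $\ker(\alpha_++\alpha_-)$ by a Morse--Smale field $X$. It has no zero, and neither $X$ nor $-X$ is anywhere positive. Its closed orbits are essential and hyperbolic. Around each of them take a thin annulus $N_j$ with boundary transverse to $X$, fibered by circles $C^1$-close to the orbit. In a remaining annulus $R_j$ all orbits run from one boundary circle to the other, and $t_j$ is the quotient map. The forms $dy_j$ and $dt_j$ vanish on no positive vector, so it remains to choose their signs.
\end{proof}

Let $e\in H_1(T,\Z)$ be the common class of these annuli, with some fixed orientation. The core of $R_j$, oriented by $t_j$, has class $\epsilon_je$. We call $R_j$ {\it direct} if $\epsilon_j=1$ and {\it reverse} if $\epsilon_j=-1$. In $R_j\simeq\R/\Z\times[0,1]$ a positive curve is a graph over $t_j$, with uniformly bounded slope.

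Multiplying $dy_j$ by a bump function of $y_j$ gives a closed form $\sigma_j$ on $T$, Poincar\'e dual to $\pm e$, positive in the interior of $N_j$ and zero elsewhere. An attached disc $C$ is {\it crossing} if $\bo C$ meets the interior of $N_1$, or equivalently if $\int_{\bo C}\sigma_1>0$.

Closeness of tori is meant in the $C^\infty$ sense. A torus close to $T$ has equations close to $\rho,h$, and we identify it with $T$ by a tubular projection $\pi$. This whole section applies to it, with the same annuli and with uniform constants.

\para{b}{Geometric function theory.}
A totally real torus is rationally convex if and only if it is Lagrangian for a K\"ahler form of $\C^2$ \cite{DS}.

If $L\subset\bo\Omega$ is compact then $\hat L\subset\Omega\cup L$, since boundary points are peak points. If moreover $L$ is contained in a connected compact set of finite length, then $\hat L\setminus L$ is empty or an analytic curve (\cite{A71a}, see also \cite{St}).

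Suppose $T$ real analytic, and let $\iota$ be the antiholomorphic reflection in $T$, defined near $T$. Let $C$ be an analytic curve of $\Omega$ with $\bar C\setminus C\subset T$. Then $C$ is a finite union of attached curves. Indeed $C\cup\iota(C)$ is an invariant analytic curve off $T$, so its closure is analytic near $T$ by the theorem of Shiffman and Alexander \cite{Sh,A71b}. As $C\subset W$, the curve $\iota(C)$ lies outside $\bar\Omega$. On the normalization the preimage of $T$ has no isolated point, by the maximum principle. So it is the fixed curve of $\iota$, and $C$ is one of its sides.

\para{c}{Linking and filling.}
One gets $\C^2$ from $\bar\Omega$ by attaching handles of index at most $2$. Hence $H_2(\Omega,\Z)=0$ and $H_1(\Omega,\Z)$ is free. Consequently $H^2(\Omega,\Z)=0$ and $H_1(\bo\Omega,\Z)$ injects in $H_1(\bar\Omega,\Z)$. The intersection number of two surfaces of $\bar\Omega$ with disjoint boundaries in $\bo\Omega$ is the linking number of these boundaries.

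Write $\mu:H_1(T,\Z)\to2\Z$ for the Maslov index. If a class $c\in H_1(T,\Z)$ vanishes in $\bo\Omega$, let $\ell(c)$ be its linking number with its copy on a parallel torus of $\bo\Omega$. This is a quadratic form, whose polar form is denoted by $\ell(c,c')$. We apply $\mu$ and $\ell$ to attached curves through their boundaries.

Let $C$ be a union of attached curves whose total boundary is embedded. Let $\chi$ be the Euler characteristic of its normalization and $\delta\ge0$ the sum of the delta invariants of its singular points. The adjunction formula reads
\begin{equation}\label{adj}
\ell(C)=\tfrac12\mu(C)-\chi+2\delta .
\end{equation}
Next let $\gamma\subset T$ be an embedded positive circle, homologous to zero in $\bo\Omega$. It is a transverse knot for the contact structure of $\bo\Omega$, with self-linking number $\ell(\gamma)-\frac12\mu(\gamma)$. Therefore \cite{Ge}
\begin{equation}\label{odd}
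\ell(\gamma)-\tfrac12\mu(\gamma)\ \text{ is odd.}
\end{equation}

Here are the facts we need about discs attached to $T$ (\cite[Theorems 9.2 and 9.4]{GZ}, \cite[\S2 and Theorem 1.1]{Z}). The intersection product used there counts interior points twice and boundary points once. It is the sum of the two intersection numbers obtained by pushing one boundary to either side of $T$, so it equals $2\ell(\cdot,\cdot)$.

\begin{itemize}
\item[(D1)] Every disc covers a {\it simple} one, which has finitely many self-intersections.
\item[(D2)] A simple disc satisfies $\ell\ge\frac12\mu-1$, with equality if and only if it is embedded. Two simple discs $C,C'$ with different images satisfy $\ell(C,C')\ge0$.
\item[(D3)] If an embedded disc of index $2$ is attached to $T$, then $T$ has a filling. The discs of a filling have index $2$. They are regular, so they persist on nearby tori.
\end{itemize}

Section 3 also uses the theorem of Bedford--Klingenberg \cite{BK} and Kruzhilin \cite{K}, in the generality provided by \cite[Theorem 1.1]{GS}. {\it Let $S$ be a $2$-sphere in the boundary of a compact strictly pseudoconvex domain of a Stein surface, whose complex points are elliptic or good hyperbolic. After an arbitrarily $C^2$-small perturbation near the hyperbolic points, $S$ bounds a Levi-flat hypersurface foliated by holomorphic discs.} The boundaries of these discs sweep out $S$. All but finitely many of the discs avoid the complex points, and those are smooth, embedded and of index $2$. The condition on complex points can always be achieved by a small perturbation.

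\para{d}{Gromov's equation.}
Let $D$ be the unit disc and $T'$ a torus close to $T$. Following \cite{Gr}, consider smooth maps $f:(\bar D,\bo D)\to(\C^2,T')$ with $\bo f/\bo\bar\zeta=g$. By Stokes' theorem there is none when $g$ is a large constant. Fix a Banach space continuously and densely embedded in $C^\infty(\bar D,\C^2)$ and containing the constants, and in it an open ball $\mathcal G$ around $0$ containing such a large constant. A {\it solution on $T'$} is a map $f$ as above, with $g\in\mathcal G$, whose boundary loop $\gamma$ is contractible in $T'$. It comes with two measures,
$$a=|\nabla f|^2dx\,dy\ \text{ on }D,\qquad m=(1+|\gamma'|)\,d\theta\ \text{ on }\bo D.$$
Its {\it energy} is $A=a(D)$. In the next lemma $\rho$, $h$ and $\alpha_\pm$ are those of $T'$.

\begin{lemma}\label{est}
There is a constant $M$ such that all solutions on tori close to $T$ satisfy:
\begin{itemize}
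\item[(i)] $|f|\le M$, and $a$ is at most $M$ times the hyperbolic area;
\item[(ii)] $\rho(f(\zeta))\le M(1-|\zeta|)$, $\ \alpha_\pm(\gamma')\ge-M$, and $m(\bo D)\le M(A+1)$;
\item[(iii)] for any arc $J\subset\bo D$, the points from which $J$ has harmonic measure at least $\frac12$ form a set of $a$-mass at most $M\,m(J)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $f$ is the sum of a holomorphic map and of a map bounded in $C^2$. So (i) follows from the maximum principle and the Cauchy estimates. Let $\phi$ be $\rho$ or $\rho\pm h$. As $\phi$ is strictly psh, $\Delta(\phi\circ f)\ge c|\nabla f|^2-c'$ with uniform constants $c,c'>0$. The function $w=\phi\circ f+c'(|\zeta|^2-1)$ vanishes on $\bo D$ and $\Delta w\ge c|\nabla f|^2$. Hence $w\le0$, and $\bo_rw\ge0$ on $\bo D$, where $\bo_rw=d^c\phi(\gamma')+O(1)$. This gives the first two claims of (ii). It follows that $|\gamma'|\le c''\,d^c\rho(\gamma')+O(1)$, and Stokes' theorem gives the third. Finally (iii) comes from Green's formula $\int_J\bo_rw\,d\theta=\int_Du_J\,\Delta w$, where $u_J$ is the harmonic measure of $J$.
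\end{proof}

We refer to \cite{Si,Y} for Gromov compactness. A {\it stable disc} is a limit of attached discs of bounded area, that is, a finite tree of attached discs. We also use the local form of compactness. Consider uniformly bounded maps of bounded energy from a half disc to $\C^2$, whose $\bar\bo$ tends smoothly to $0$, and which send the diameter into tori converging to $T'$. Then any limit of them in the interior extends smoothly to the open diameter, with values in $T'$.

Call $T'$ {\it generic} if all discs attached to it have $\mu\ge2$. The next lemma is the classical index count in Gromov's method (compare \cite{Po,O}).

\begin{lemma}\label{gro}
Generic tori are dense near $T$. If the solutions on a generic torus $T'$ have energy at most $A$, then every point of $T'$ lies on an attached disc of index $2$ and energy at most $A$.
\end{lemma}

\begin{proof}
By (D1), moving $T'$ changes arbitrarily the boundary condition of a simple disc along some arc. An element of the cokernel of the linearized problem is the boundary value of a holomorphic form. If it annihilates these variations it vanishes on the arc, hence everywhere. By the Sard--Smale theorem, for a dense set of tori the unparametrized simple discs of index $\mu$ form a manifold of dimension $\mu-1$. Such tori are generic, as $\mu$ is even.

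Fix $x\in T'$ and a generic path $(g_\tau)$ in $\mathcal G$ from $0$ to a large constant. The pairs $(\tau,f)$ with $\tau>0$, $\bo f/\bo\bar\zeta=g_\tau$ and boundary loop of index $\mu$ form a manifold of dimension $\mu+3$. Those with $f(1)=x$ form a manifold of dimension $\mu+1$. Now take contractible loops, $f(1)=x$ and $\tau\ge0$. We get a $1$-manifold with a single boundary point, the constant map at $\tau=0$. It cannot be compact. So some sequence in it converges to a map $f_\infty$ together with nonconstant holomorphic discs, the total index being $0$. By genericity $\mu(f_\infty)\le-2$, and in particular $\tau>0$ in the limit. The dimensions above force $\mu(f_\infty)=-2$ and $f_\infty(1)\ne x$. Hence there is exactly one bubble, it has index $2$, and it passes through $x$.
\end{proof}

\begin{lemma}\label{lag}
Suppose $T$ rationally convex. Then every point of every torus close to $T$ lies on a stable disc of total index $2$, attached to this torus, whose area is uniformly bounded.
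\end{lemma}

\begin{proof}
Let $\omega=d\lambda$ be a K\"ahler form vanishing on $T$. On a nearby torus $\lambda$ differs from a closed form by a small amount $\varepsilon$. For a solution on this torus, $\int f^*\omega=\int_\gamma\lambda\le\varepsilon M(A+1)$ since $\gamma$ is contractible. On the other hand $\int f^*\omega\ge cA-c'$. So the energies are uniformly bounded. Apply Lemma \ref{gro} to generic tori and pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{t1}}

\para{a}{Crossing discs.}
Use $(\pi,\rho,h)$ as coordinates near $T$, with values in $T\times\R^2$. Fix a smooth function $\eta$ on $T$ equal to $\epsilon_j$ on each $R_j$. Extend it as $\eta\circ\pi$ near $T$, then with compact support. For small $\varepsilon>0$ consider the two tori
$$T^\pm_\varepsilon=\{\rho=\varepsilon/2,\ h=\pm\varepsilon\eta\}$$
and the compact set
$$Q=\big(T\times\{\varepsilon\}\times\{0\}\big)\cup\bigcup_j\big(R_j\times[0,\varepsilon]\times\{0\}\big).$$
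The psh function $\rho-\varepsilon/2+|h\mp\varepsilon\eta|$ vanishes on $T_\varepsilon^\pm$ and is at least $\varepsilon/2$ on $Q$. So $T^\pm_\varepsilon$ has an open neighborhood $\U^\pm_\varepsilon$ in the space of tori with the following properties. Its tori lie in $\{\varepsilon/4<\rho<\varepsilon\}$, on them $h$ has the sign $\pm\epsilon_j$ over $R_j$, and the discs attached to them avoid $Q$. We choose these neighborhoods so that they shrink to $T$ as $\varepsilon\to0$.

\begin{proposition}\label{pa}
If, for some small $\varepsilon$, each of $\U^+_\varepsilon$ and $\U^-_\varepsilon$ contains a torus with a crossing disc, then $T$ is rationally convex.
\end{proposition}

\begin{proof}
Let $C$ be a crossing disc attached to $T'\in\U^\pm_\varepsilon$ and put $n=\int_{\bo C}\sigma_1>0$. The current of integration on $C$ is closed in $\{\rho<\varepsilon/4\}$. Smooth it by convolution. Since $H^2(\Omega)=0$, the result is $dd^c\phi$ for a smooth psh function $\phi$ near $\bar\Omega$. The form $\lambda=d^c\phi|_T$ is closed near each $R_j$, because $C$ avoids $Q$.

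We compute its periods. Let $e_j$ be the core of $R_j$ oriented as $e$, and $B\subset T$ an oriented annulus with $\bo B=e_j-e_i$. Then $\int_{e_j}\lambda-\int_{e_i}\lambda$ is the intersection number $C\cdot B$ (we normalize $\phi$ accordingly). The boundary of the $3$-chain $P=B\times[0,\varepsilon]\times\{0\}$ lies in $B\cup Q$. So $C\cdot B$ equals $\bo C\cdot P$, up to a universal sign. This is the intersection number in $T'$ of $\bo C$ with the zero set of $h$ over $B$, oriented as the boundary of $\{h>0\}$. Given the signs of $h$ over $e_i$ and $e_j$, this zero set is homologous to $\pm\frac12(\epsilon_j-\epsilon_i)e$, with opposite signs for $\U^+_\varepsilon$ and $\U^-_\varepsilon$. Hence for one of our two discs, which we now keep,
$$\int_{e_j}\lambda=c-\frac n2\,\epsilon_j\qquad\text{for all }j,$$
with $c$ independent of $j$.

Take a closed form $\sigma$ on $T$ with period $c$ on $e$. On $R_j$ the closed forms $\sigma-\lambda$ and $\frac n2dt_j$ have the same period. Adding an exact form to $\sigma$ we make them equal, for every $j$. Then $\sigma-\lambda$ is positive near the annuli $R_j$. For large $\Lambda$ the form
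$$\beta=\sigma-\lambda+\Lambda\sum_j\sigma_j$$
is positive on all of $T$, and $d\beta=-d\lambda$.

Write $\beta=a_+\alpha_++a_-\alpha_-$ and extend $a_\pm$ as positive functions on $\C^2$. The function $r_\pm=a_\pm(\rho\pm h)$ defines the strictly pseudoconvex set $\{\rho\pm h\le0\}$. So $r_\pm+\Lambda'r_\pm^2$ is strictly psh near its boundary for large $\Lambda'$. A regularized maximum with a small multiple of $\rho\pm h-1$ extends it inside, as a strictly psh function $\psi_\pm$. Now $\psi=\psi_++\psi_-+\phi$ is strictly psh near $W$, and $d^c\psi|_T=\beta+\lambda$ is closed. As $W$ is a sublevel set of the strictly psh exhaustion $\rho+|h|$, another regularized maximum extends $\psi$ from a neighborhood of $W$ to $\C^2$. The torus $T$ is Lagrangian for the K\"ahler form $dd^c\psi$, hence rationally convex.
\end{proof}

The next three paragraphs prove the complementary statement.

\begin{proposition}\label{pb}
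Let $\U$ be a nonempty open set of tori close to $T$, none of which has a crossing disc. Then some torus of $\U$ has an attached annulus whose boundary consists of two closed graphs of degree one, one in a direct annulus and the other in a reverse annulus.
\end{proposition}

\para{b}{The currents.}
Choose a torus of $\U$ whose equations are real analytic near it. Until the end of d), the letters $\rho,h,\Omega$ refer to this torus. For $s$ in a small interval, the real analytic tori $T_s=\{\rho=0,\ h=s\}\subset\bo\Omega$ belong to $\U$.

By Lemma \ref{gro}, applied at an interior point of $N_1$, the energy of solutions is unbounded on every generic torus of $\U$. So for each $s$ there are solutions $f_k$, on tori converging to $T_s$, with energies $A_k\to\infty$. Denote by $\gamma_k,a_k,m_k$ their boundary loops and measures. After extraction the currents $f_{k*}[D]/A_k$ converge. Since $\bar\bo f_k$ is bounded, the limit $S_s$ is a positive current of bidimension $(1,1)$. Its trace measure is a multiple of $\lim f_{k*}a_k/A_k$, so $S_s\neq0$. By Lemma \ref{est} its support $K_s$ lies in $\bar\Omega$. By the same lemma its boundary $b_s=\lim[\gamma_k]/A_k$ is a closed current of finite mass on $T_s$, directed by positive vectors. As the loops $\gamma_k$ are contractible, $b_s=\bo V_s$ for a $2$-current $V_s$ of $T_s$.

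\begin{lemma}\label{sup}
The set $K_s\cap\bo\Omega$ lies in the union of the annuli $R_j$ of $T_s$, and it meets both a direct one and a reverse one. The set $K_s\cap\Omega$ is dense in $K_s$. The supports $K_s$ are pairwise disjoint.
\end{lemma}

\begin{proof}
We drop the index $s$. Since $b$ is a boundary, $b(\sigma_j)=0$. So $b$ is carried by the annuli $R_j$, and its restrictions $b_j$ to them are closed. Also $b\ne0$, because $b(d^c\rho)=S(dd^c\rho)>0$. Test $b$ on a closed form with period $1$ on $e$. We get $\sum\epsilon_j\,b_j(dt_j)=0$, where $b_j(dt_j)>0$ unless $b_j=0$. Hence $b$ charges annuli of both kinds.

A strictly psh function has no local maximum on the support of a closed positive current of bidimension $(1,1)$. Applied to $\rho$, this shows that $K\cap\bo\Omega$ is the support of $b$.

Suppose that $S$ is carried by $T_s$ in an open set, and let $\kappa\ge0$ be a cutoff function supported there. The function $\phi=\rho^2+(h-s)^2$ vanishes to second order on $T_s$ and is strictly psh near it. So $S(\kappa\,dd^c\phi)=S(dd^c(\kappa\phi))=b(d^c(\kappa\phi))=0$, and $S$ vanishes in this open set. This proves the density.

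Finally let $s'\ne s$. Average $S_{s'}$ and $V_{s'}$ under the complex affine maps close to the identity, with a smooth density which is positive at the identity. We get smooth $2$-forms $S'$ and $V'$. The form $S'$ is semipositive. It is strictly positive at every point of $K_{s'}$, since the average involves all nearby linear parts. The form $S'-V'$ is closed, hence exact, so the compactly supported cycle $S-V$ vanishes on it. Now $T_s$ is disjoint from $K_{s'}\cup T_{s'}$, and $T_{s'}$ is disjoint from $K_s$. So for an average taken close enough to the identity, all terms containing $V$ or $V'$ are zero. We are left with $S(S')=0$, and $K_s$ misses $K_{s'}$.
\end{proof}

A {\it branch} of $K_s$ at $y\in T_s$ is the image of a germ of holomorphic immersion $(\C,0)\to(\C^2,y)$ which sends the real axis into $T_s$ and the upper half plane into $K_s\cap\Omega$. By the Hopf lemma a branch is transverse to $\bo\Omega$. So its part inside $\Omega$ is exactly its upper half.

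\begin{lemma}\label{tri}
For all $s$ outside a countable set, $K_s$ has at most one branch at each point.
\end{lemma}

\begin{proof}
Suppose that for uncountably many $s$ there are two different branches at a point $y_s$, parametrized by $\phi_s$ and $\psi_s$. Rescale so that $\psi_s$ is defined, with the required properties, on $\bar D$. The space $C(\bar D,\C^2)$ has a countable base. For each set $O$ of this base, $\{s:\psi_s\in O\}$ has only countably many points isolated on one side. So we can fix $s$ such that $\psi_s$ is a uniform limit of maps $\psi_{s'}$ with $s'>s$, and also of maps $\psi_{s'}$ with $s'<s$.

Let $G$ be a holomorphic submersion near $y_s$ which is real on $T_s$ and whose zero set is the branch $\phi_s$. The hypersurface $\{\operatorname{Im}G=0\}$ contains this branch, so it cuts $\bo\Omega$ transversally along $T_s$. We may thus assume that $\operatorname{Im}G$ has the sign of $s'-s$ on $T_{s'}$ near $y_s$.

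The function $G\circ\psi_s$ is real on the real axis and has an isolated zero at $0$, of some order $d\ge1$. We count the zeros of $G\circ\psi_{s'}$ in a small fixed upper half disc, for $\psi_{s'}$ close to $\psi_s$. Along the half circle the argument varies by about $d\pi$. Along the diameter the function stays in the upper half plane if $s'>s$, and in the lower one if $s'<s$. So the variations of the argument along the diameter are about opposite in the two cases. The two numbers of zeros therefore add up to $d$, and one of them is not zero. The image of such a zero is a point of $K_{s'}\cap\Omega$ on the branch $\phi_s$, hence a point of $K_s$. This contradicts Lemma \ref{sup}.
\end{proof}

We call $s$ {\it good} if the conclusion of this lemma holds.

\para{c}{Discs with finitely many singular points.}
We need a disc like Alexander's \cite{A96}, but inside $K_s$. So we rescale $f_k$ at a typical point rather than at an extremal one. The count below is a hyperbolic form of a lemma of Benjamini and Schramm \cite{BS}.

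\begin{lemma}\label{disc}
Suppose that $K_s$ meets $R_j$. Then there are a nonconstant holomorphic map $F:D\to K_s$ and a finite set $E\subset\bo D$ such that $F$ extends smoothly to $\bo D\setminus E$ with values in $T_s$, and some boundary value lies in $R_j$.
\end{lemma}

\begin{proof}
Let $L$ be the union of the other annuli $R_i$ of $T_s$. By Lemma \ref{sup} and \S1 b), there is a ball $U$ centered on $K_s$ with $\bar U\subset\Omega\setminus\hat L$. In this proof, areas of subsets of $D$ are hyperbolic. By Lemma \ref{est} (i) the set $f_k^{-1}(U)$ has area at least $cA_k$ for some $c>0$ and all large $k$. We remove from it two kinds of points.

Let $n\ge1$ be an integer and $M_n$ a large number. Mark at most $m_k(\bo D)/M_n+1$ points of $\bo D$, cutting it into arcs of $m_k$-mass at most $M_n$. The ideal polygon which they span has area at most $\pi\,m_k(\bo D)/M_n$. Let $Z_{k,n}$ be the set of points $\zeta$ from which three marked points are seen at mutual angles at least $1/n$. For such a point, the ideal triangle with these three vertices has area at least $1$ within a distance $r(n)$ of $\zeta$. This triangle lies in the polygon. By Fubini's theorem the area of $Z_{k,n}$ is at most $c(n)A_k/M_n$, where $c(n)$ depends only on $n$. Choose the numbers $M_n$, independently of $k$, so that $\bigcup_nZ_{k,n}$ has area at most $cA_k/2$.

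Next let $H_n$ be the set of points at distance at least $1/n$ from $K_s$. Then $a_k(f_k^{-1}(H_n))=o(A_k)$ for fixed $n$. Write $B(\zeta,n)$ for the hyperbolic ball. By Fubini's theorem again, the points $\zeta$ which fail to satisfy
$$a_k\big(B(\zeta,n)\cap f_k^{-1}(H_n)\big)\le1/n\qquad\text{and}\qquad|\zeta|\ge1-1/n$$
have area $o(A_k)$. This remains true for $n=n_k$ if $n_k\to\infty$ slowly enough.

We can thus pick $\zeta_k\in f_k^{-1}(U)$ which lies in no $Z_{k,n}$ and satisfies these two inequalities for $n=n_k$. Let $\theta_k$ be an automorphism of $D$ with $\theta_k(0)=\zeta_k$. After extraction $\theta_k^{-1}(0)$ tends to a point $x_0\in\bo D$. Away from $x_0$, the $\bar\bo$ of $f_k\circ\theta_k$ tends smoothly to $0$. So we may assume that $f_k\circ\theta_k$ converges in $D$ to a holomorphic map $F$, with $F(0)\in\bar U$.

As $\zeta_k\notin Z_{k,n}$, the marked points of order $n$, pulled back by $\theta_k$, lie in two arcs of length $2/n$. Outside these arcs the measure $\theta_k^*m_k$ has mass at most $2M_n$. By a diagonal extraction we get for each $n$ a union $E_n$ of two closed arcs of length $3/n$, outside which this bound holds for all large $k$. The set $E=\{x_0\}\cup\bigcap_nE_n$ has at most three points. By Lemma \ref{est} (iii) the energy of $f_k\circ\theta_k$ stays bounded near any other point of $\bo D$. So $F$ extends smoothly there with values in $T_s$, by local compactness.

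In particular $F$ is not constant. By the choice of $\zeta_k$ it has no energy outside $K_s$, so $F(D)\subset K_s$. Its boundary values lie in $L\cup R_j$ by Lemma \ref{sup}. They are not all in $L$, since $F(0)\notin\hat L$.
\end{proof}

\para{d}{The annulus.}
We first get compact curves, and then determine their topology.

\begin{lemma}\label{cur}
Suppose that $s$ is good and that $K_s$ meets $R_j$. Then $K_s$ contains a curve attached to $T_s$ whose boundary consists of one or two disjoint closed graphs of degree one, with at least one of them in $R_j$.
\end{lemma}

\begin{proof}
Consider any attached curve in $K_s$, parametrized by its normalization. Its boundary is embedded, since $s$ is good. So the boundary components are disjoint positive simple closed curves in the annuli $R_i$, that is, closed graphs of degree one.

Take $F$ and $E$ from Lemma \ref{disc}, and delete from $E$ the points where $F$ extends smoothly. If $E$ becomes empty, the simple disc underlying $F$ is the required curve. Otherwise some arc of $\bo D\setminus E$ is mapped into $R_j$. Let $x\in E$ be one of its ends. Let $\Gamma\subset R_j$ be the cluster set of $F$ at $x$ along this arc, and $\Gamma'$ the cluster set along $\bo D$ from the other side of $x$.

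Each of $\Gamma,\Gamma'$ is a point or a closed Lipschitz graph of degree one. Indeed the image of an arc of $\bo D\setminus E$ lies in some $R_i$, where it is the graph of a real analytic Lipschitz function $y(t)$ on an interval of $\R$. At a finite end of the interval it has a limit. At an infinite end, compare $y(t+1)$ with $y(t)$. If they agree somewhere, the two branches at this point coincide and $y$ is periodic. If not, their difference has a constant sign. Either way the integer translates of $y$ converge monotonically to a periodic Lipschitz function.

Let $X$ be the full cluster set of $F$ at $x$. It is a connected compact subset of $K_s$ containing $\Gamma\cup\Gamma'$. Since $F$ is bounded, the maximum principle shows that $X$ lies in the polynomial hull of $\Gamma\cup\Gamma'$. Moreover $X$ meets $\Omega$. Otherwise $X\subset T_s$, the reflection $\iota$ extends $F$ to a bounded holomorphic map on a punctured neighborhood of $x$, and $x$ is removable. So by \S1 b) the set $X\cap\Omega$ is a nonempty closed subset of an analytic curve $Y$ of $\Omega$ with boundary in $\Gamma\cup\Gamma'$.

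We claim that it is a union of irreducible components of $Y$. First $X$ satisfies the local maximum principle in $\Omega$. To see this let $B\subset\Omega$ be a closed ball, and $G$ a holomorphic function near $X\cap B$ with $|G|<1$ on $X\cap\bo B$. Put $v=\max(|G\circ F|,1)$ on $F^{-1}(B)$ and $v=1$ elsewhere. Near $x$ this is a bounded subharmonic function, equal to $1$ near $\bo D\setminus\{x\}$. So $v\to1$ at $x$, and $|G|\le1$ on $X\cap B$. Now suppose that a regular point $z$ of $Y$ lies on the boundary of $X$ in $Y$. Take a holomorphic function $\xi$ near $z$ which is a coordinate on $Y$. For $z'\in Y\setminus X$ close to $z$, the function $1/(\xi-\xi(z'))$ violates the principle. So $X$ is open and closed in the regular part of $Y$. As $X$ has no isolated point, the claim follows.

By \S1 b) these components are finitely many attached curves. Each has at most two boundary components, as they lie in $\Gamma\cup\Gamma'$. One of the curves has a boundary component in $R_j$. This is clear if $\Gamma'\subset R_j$, and follows from the connectedness of $X$ otherwise.
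\end{proof}

\begin{proof}[Proof of Proposition \ref{pb}]
Suppose that some curve given by Lemma \ref{cur} has boundary class $0$. It then has two boundary components, one in a direct annulus and one in a reverse annulus. Formula \eqref{adj} gives $\chi=2\delta\ge0$. So it is an annulus, as required.

Suppose that this never happens. By Lemmas \ref{sup} and \ref{cur}, for each good $s$ the set $K_s$ contains curves $C_s^+$ and $C_s^-$ whose boundary classes are a positive and a negative multiple of $e$. By \S1 c) the class $e$ vanishes in $\bo\Omega$. For two good values $s\ne s'$ the curves $C_s^+$ and $C_{s'}^+$ are disjoint, so $\ell(e)=0$. Then $\mu(e)\ne0$ by \eqref{odd}. Hence one of $C_s^\pm$ has $\mu>0$, and for this curve \eqref{adj} reads $\chi=\frac12\mu+2\delta\ge1$. It is therefore an embedded disc of index $2$. By (D3) the torus $T_s$ has a filling. A disc of the filling through an interior point of $N_1$ is crossing, against the assumption on $\U$.
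\end{proof}

\para{e}{The alternative.}
We return to the original torus and domain. If $T$ is rationally convex, a disc is attached to it by Lemma \ref{lag}. Suppose it is not. By Proposition \ref{pa}, for each small $\varepsilon$ one of the sets $\U^\pm_\varepsilon$ satisfies the hypothesis of Proposition \ref{pb}. We get annuli attached to tori converging to $T$. After extraction their boundaries are closed graphs of degree one in a fixed direct annulus $R_i$ and a fixed reverse annulus $R_j$. These boundaries have bounded length, so the annuli have bounded area.

A Gromov limit $C$ is a connected union of discs and of at most one annulus, attached to $T$. Every boundary circle of a nonconstant component is a positive curve in $R_i$ or in $R_j$, so it has degree at least one there. The total degree is one in each of these two disjoint annuli. Hence $C$ is an annulus or a pair of discs, and its boundary is that of an oriented annulus $B\subset T$. By \eqref{adj} we have $\chi=2\delta$. So the annulus is embedded, and a pair has a single double point, where its two discs meet.

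An algebraic curve avoiding $T$ has zero intersection number with the cycle $C-B$, hence with $C$. By positivity of intersections it avoids $C$. So $C$ lies in the rational hull of $T$. \qed

\section{Proof of Theorem \ref{t2}}

\para{a}{The set up.}
If $T$ has a filling, one of its discs is crossing, and it persists on nearby tori by (D3). So $T$ is rationally convex by Proposition \ref{pa}. (In the round sphere this implication is a lemma of \cite{DG}.)

Conversely let $T$ be Lagrangian for a K\"ahler form $\omega$. By (D3) it is enough to attach to $T$ an embedded disc of index $2$. As $\bo\Omega$ is a sphere, $T$ bounds a compact solid torus $\Theta\subset\bo\Omega$. Choose the sign of $h$ so that the parallel torus $T_s=\{\rho=0,\ h=s\}$ is outside $\Theta$ for $s>0$. Orient the core of $\Theta$. Write $(p,q)$ for the class which links the core $p$ times and is homologous in $\Theta$ to $q$ times the core. Then a class $(p,q)$ on $T_s$ and a class $(p',q')$ on $T_{s'}$, with $s>s'$, have linking number $pq'$. In particular $\ell(p,q)=pq$.

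A stable disc of total index $2$ has a component covering a simple disc with $\mu\ge2$. By (D2) such a simple disc has $pq\ge0$. If $pq=0$ it is embedded of index $2$, and its class is then $(\pm1,0)$ or $(0,\pm1)$. There are two cases.

\para{b}{Filling by meridians.}
Suppose first that, for some small $s>0$, a disc $C$ with $p\ne0$ is attached to $T_s$. We may take it simple. It will allow us to unwind $\Theta$, as in \cite{DG}.

Add to $\rho$ a small nonnegative function which is positive on $T_s$ and zero near $\Theta$, and call the sum $\rho_1$. Near $\{\rho_1\le0\}$ the curve $C$ is closed, and since $H^2$ vanishes it is the divisor of a holomorphic function $\Psi$. This function has no zero on $\Theta$, and it winds $p$ times along the core. Let $\kappa$ be a convex smoothing of $\max(0,\cdot)$. For a generic small $c>0$ the set
$$G=\{\rho_1+\kappa(\log(c/|\Psi|))\le0\}$$
is compact with smooth strictly pseudoconvex boundary. It avoids $C$ and coincides with $\bar\Omega$ near $\Theta$. For $n$ prime to $p$ consider its covering $G_n=\{(z,w)\in G\times\C:\ w^n=\Psi(z)\}$, which lies in a Stein surface. The preimage of $\Theta$ is a connected $n$-sheeted covering of $\Theta$ in $\bo G_n$.

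This preimage contains a sphere $S_n$, made of $n-3$ periods of the lift of $T$ and closed by two caps. We take for the caps the lifts of two fixed discs of $\Theta$, with elliptic or good hyperbolic complex points. Fill $S_n$ as in \S1 c). The boundary of a regular disc of the filling bounds a region of $S_n$. The lift of $\omega$ is exact and vanishes on $S_n$ outside the caps. By Stokes' theorem the areas of these discs are bounded independently of $n$.

By monotonicity at the totally real boundary \cite{Si}, the area of such a disc grows at least linearly with the number of periods met by its boundary. So this number is bounded. For large $n$ a regular disc through the middle period therefore stays away from the caps. Its boundary is an embedded circle of index $2$ in the cylinder, hence a meridian. Its projection is attached to $T$, with index $2$ and class $(\pm1,0)$. It is simple, since this class is primitive, and it is embedded by (D2).

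\para{c}{Filling by longitudes.}
Suppose now that for all small $s>0$ the discs attached to $T_s$ have $p=0$. By Lemma \ref{lag} and a), these tori have embedded discs of bounded area in the class $y=(0,\pm1)$, the sign being fixed by $\mu(y)=2$. Letting $s\to0$ we get a stable disc of class $y$ attached to $T$. One of its components covers a simple disc $\Delta$ with $\mu\ge2$. If $\ell(\Delta)=0$ we are done by a). We show that $\ell(\Delta)>0$ is impossible.

Assume it. Then $\Delta$ has $p\ne0$. Since $y$ has $p=0$, another component has a coefficient $p$ of the opposite sign. A disc of class $(p',q')$ attached to $T_s$ with $s<0$ has nonnegative intersection number $pq'$ with both components. So $q'=0$. As before, these inner tori have embedded discs of bounded area in a class $x=(\pm1,0)$ with $\mu(x)=2$. In the limit $x$ is the class of a stable disc attached to $T$.

By (D1), (D2) and $\ell(\Delta)>0$, we have $\ell(\Delta,C)\ge0$ for every disc $C$ attached to $T$. Write the class of $\Delta$ as $ux+vy$. Then
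$$\ell(\Delta,x)=v\,\ell(x,y)\ge0,\qquad\ell(\Delta,y)=u\,\ell(x,y)\ge0,\qquad\ell(\Delta)=2uv\,\ell(x,y)>0.$$
So $u$ and $v$ are nonzero with the sign of $\ell(x,y)$, and the last inequality forces $u,v\ge1$. Since $T$ is Lagrangian, the $\omega$-area of a stable disc is a linear function of its class. Thus $\area(\Delta)\ge\area(x)+\area(y)>\area(y)$. This is absurd, because $\Delta$ is part of a stable disc of class $y$. \qed

\bigskip\noindent
{\bf Final remarks.} The domain $\Omega$ enters the proof of Theorem \ref{t1} in two essential ways. It gives the cone field, and it keeps the currents attached to one torus away from the parallel tori. Both fail for a general totally real torus of $\C^2$, where the question of \cite{DG} remains open. We also do not know whether Theorem \ref{t2} holds when $\bo\Omega$ is not a sphere.

Theorem \ref{t1} is special to dimension two, as a variation on the example of \cite{DG} shows. The group of diagonal unitary matrices of determinant $1$ acts on $S^5\subset\C^3$ and preserves $P=z_1z_2z_3$. Take a circle of orbits which $P$ immerses onto a figure eight avoiding $0$. Their union is a totally real $3$-torus. We can choose the two orbits over the double point so that $\log|z_1|+\nu\log|z_2|$ takes the same value on both, for some irrational $\nu$. The image under $P$ of the boundary of an attached curve winds around the two lobes with opposite and nonnegative indices. So $P$ is constant on the curve, and then so is $\log|z_1|+\nu\log|z_2|$. As $\nu$ is irrational, $z_1$ and $z_2$ have holomorphic logarithms on the curve. Their real parts are locally constant on the boundary, so they are constant. No compact Riemann surface is attached to this torus.

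\end{document}
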